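\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Surjectivity of Joyce's Gluing Construction for the Harvey--Lawson Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract.}
Let $X$ be a compact special Lagrangian $3$-fold with one singular point, modelled on the Harvey--Lawson $T^2$-cone. Imagi \cite{I} proved that every special Lagrangian varifold near $X$ either has the same type of singularity or comes from Joyce's gluing construction.

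We give a short proof of this theorem. Stokes' theorem and a single blow-up show that a special Lagrangian varifold near $X$ is determined by its symplectic flux, and a count of harmonic polynomials classifies the blow-up limits. Neither step needs a \L{}ojasiewicz inequality, uniqueness of tangent cones, or a rate of convergence to a cone.

\section{Introduction}\label{intro}

The theorem to be proved concerns a construction of Joyce \cite{J1,J2,J4,J5}, so we start with its ingredients. Harvey and Lawson \cite[III.3.A]{HL} found the special Lagrangian cone
\[C=\{z\in\C^3\setminus\{0\}:|z_1|=|z_2|=|z_3|,\ z_1z_2z_3\in(0,\infty)\},\]
whose link $\Sigma=C\cap S^5$ is a flat torus. They also found three smoothings of it, each diffeomorphic to $S^1\times\R^2$. The first is
\[L_1=\{z\in\C^3:|z_1|^2-1=|z_2|^2=|z_3|^2,\ z_1z_2z_3\in[0,\infty)\},\]
and $L_2,L_3$ are defined by giving the role of $z_1$ to $z_2,z_3$. Throughout, special Lagrangian varifolds are integral and have no boundary. The local models are classified as follows.

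\begin{thm}[Imagi]\label{uniq}
Let $W$ be a special Lagrangian varifold in $\C^3$ such that $R^{-1}W$ tends to $C$, with multiplicity one, as $R\to\infty$. Then $W$ has multiplicity one and is a translate of $C$ or of $sL_j$, for some $s>0$ and $j\in\{1,2,3\}$.
\end{thm}

Now let $M$ be a compact almost Calabi--Yau $3$-fold and $\cV$ the space of special Lagrangian varifolds in $M$, with the weak topology. Let $\cX\subset\cV$ consist of the multiplicity-one elements with exactly one singular point, this being a conical singularity with cone $C$.\footnote{We use the definition of \cite[Definition 3.6]{J1}. By \cite[Theorem 6.8]{J1} it is equivalent to ask that $C$ be a multiplicity-one tangent cone.} Fix $X\in\cX$, with singular point $x$, and put $X'=X\setminus\{x\}$.

Each $L\in\{L_1,L_2,L_3\}$ determines a class $Y(L)\in H^1(\Sigma)$, computed in \S\ref{models}; all cohomology has real coefficients. Joyce's \emph{topological condition} on $L$ is that $Y(L)$ lie in the image of the restriction map $H^1(X')\to H^1(\Sigma)$. When it holds, gluing gives a continuous map
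\[G:[0,\tau)\times\cY\to\cV,\]
where $\tau>0$ and $\cY$ is a neighbourhood of $X$ in $\cX$. Here $G(0,Y)=Y$, and for $t>0$ the non-singular submanifold $G(t,Y)$ is made from $Y$ and $tL$. The main theorem of \cite{I} is:

\begin{thm}[Imagi]\label{main1}
Every element of $\cV\setminus\cX$ sufficiently near $X$ is produced by Joyce's gluing construction.
\end{thm}

Its precise form is the following pair of statements.

\begin{thm}\label{main2}
If none of $L_1,L_2,L_3$ satisfies the topological condition, then $\cX$ contains a neighbourhood of $X$ in $\cV$.
\end{thm}

\begin{thm}\label{main3}
If one of $L_1,L_2,L_3$ satisfies the topological condition, and $\tau$ and $\cY$ are small enough, then $G$ is a homeomorphism onto a neighbourhood $\cU$ of $X$ in $\cV$, and $\cU\cap\cX=\cY$.
\end{thm}

The proof in \cite{I} has four parts. An estimate of \L{}ojasiewicz--Simon type from \cite{I2} makes a long neck a graph over one fixed cone. A bubble is then extracted by means of an energy functional. The bubble is identified by successively improving its rate of decay at infinity, until the moment map of the torus preserving $C$ can be shown to be constant on it. Finally the given varifold is compared with a glued one in a system of Weinstein neighbourhoods.

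We let the cone rotate freely along the neck, and never estimate the rotation. Two observations make this possible.
\begin{itemize}
\item[(i)] The Hamiltonians of $SU_3\ltimes\C^3$ form a $15$-dimensional space of functions which are harmonic on every special Lagrangian varifold. The cone $C$ carries only $13$ independent harmonic functions of degree between $0$ and $2$. So two of the Hamiltonians must vanish on any bubble, and these two equations identify it.
\item[(ii)] Suppose that two varifolds near $X$ have the same flux, and that outside a ball of radius $r$ one is the graph of a normal field $v$ over the other. Stokes' theorem gives $\int|v|^2=O(r^5)$, however long the neck is. This estimate is scale-invariant, and it forces the two bubbles to agree in size, position and rotation.
\end{itemize}
Apart from standard geometric measure theory we rely on Joyce's deformation and gluing theorems, which are stated in \S\ref{joyce} and used only in \S\ref{proofs}. No result of \cite{I,I2} is assumed.

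Several of the ideas have earlier sources. Harmonic moment maps were used to find symmetries of special Lagrangians by Haskins \cite[Proposition B.1]{Ha} and by Imagi, and Lemma \ref{fibre} follows the end of Imagi's classification. The method for counting harmonic functions is that of Colding and Minicozzi \cite{CM}, P.~Li \cite{Li}, and Li and Wang \cite{LW}; in \cite{CM} it produces linear equations for minimal submanifolds. Lemma \ref{stokes} is a non-linear form of McLean's computation \cite{M}, and Thomas and Yau \cite[\S4]{TY} prove uniqueness by a related integration by parts. For \emph{exact} special Lagrangians, a class which excludes the $L_j$, there are rigidity theorems near stable cones by Y.~Li and Sz\'ekelyhidi \cite[Proposition 18]{LS} and by Ye \cite{Ye}.

The paper is arranged as follows. We fix notation in \S\ref{gmt} and prove two lemmas on necks in \S\ref{necks}. Theorem \ref{uniq} is proved in \S\ref{class}. The blow-up argument is in \S\ref{blow}. In \S\ref{joyce} we state Joyce's results, and in \S\ref{proofs} we deduce Theorems \ref{main2} and \ref{main3}.

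\section{Special Lagrangian Geometry and Geometric Measure Theory}\label{gmt}

This section collects standard facts about varifolds, some explicit facts about $C$, and the definition of flux.

\subsection{Varifolds}

Let $\omega$ be the K\"ahler form of $M$ and $\Omega$ its holomorphic volume form. We use the metric $g$, conformal to the K\"ahler metric, in which $\re\Omega$ has comass one. The planes calibrated by $\re\Omega$ are those on which $\omega$ and $\im\Omega$ vanish, suitably oriented. A special Lagrangian varifold is an integral varifold whose tangent planes are of this kind almost everywhere and whose associated current has no boundary. It is stationary. We use one letter for a varifold and its support, and call a point \emph{regular} if the varifold is a smooth submanifold of multiplicity one near it.

We need four facts \cite{A}, \cite[\S\S17--19, 24, 41, 42]{S}. In the first two, the ambient structures may vary along the sequence, provided that they converge smoothly on compact sets.
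\begin{itemize}
\item[(V1)] A sequence of special Lagrangian varifolds with locally bounded mass has a subsequence converging to a special Lagrangian varifold. The supports converge locally in the Hausdorff sense.
\item[(V2)] Near a regular point of the limit, the convergence is smooth and of multiplicity one.
\item[(V3)] Let $W$ be a stationary integral $3$-varifold in $\C^3$. If $\phi\ge0$ is smooth and $\tr_{TW}\nabla^2\phi\ge0$, then $\frac43\pi R^3\phi(p)\le\int_{B_R(p)}\phi\,d\|W\|$ for all $p\in W$ and $R>0$. If $\|W\|(B_R)=O(R^3)$, then every subsequential limit of $R^{-1}W$ as $R\to\infty$ is a cone.
\item[(V4)] If a stationary $3$-varifold in an open set is supported in a connected, properly embedded $3$-manifold, then it is a constant multiple of that manifold.
\end{itemize}
The space $\cV$ is metrizable, and it is locally compact by (V1).

After multiplying $\Omega$ by a positive constant, we can choose a Darboux chart centred at $x$ in which the structure at $0$ is the standard structure $(\omega_0,J_0,\Omega_0)$ of $\C^3$ and the tangent cone of $X$ is $C$. Balls are Euclidean balls in this chart. We write
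\[V_{y,r}=r^{-1}(V-y).\]
This is special Lagrangian for a rescaled structure, which tends to the standard one as $(y,r)\to(0,0)$. We have $X_{0,r}\to C$ as $r\to0$. The letter $k$ denotes positive constants depending only on $M$ and the chart.

\subsection{The Models}\label{models}

Put $P=z_1z_2z_3$. For $a\in[0,\infty)^3$ with $\min_j a_j=0$ put
\[\Lambda_a=\{|z_1|^2-a_1=|z_2|^2-a_2=|z_3|^2-a_3\},\qquad L(a)=\Lambda_a\cap\{P\in[0,\infty)\}.\]
If at most one $a_j$ is non-zero, then $L(a)$ is $C\cup\{0\}$ or $\sqrt{a_j}L_j$. By a \emph{model} we mean a multiplicity-one varifold $uL(a)+b$ with such an $a$, with $u\in SU_3$ and $b\in\C^3$. Since $z\mapsto-(z_2,z_1,z_3)$ belongs to $SU_3$, the negative of a model is a model.

Let $\theta_j=\arg z_j$. The smooth form $\lambda=\frac12\sum|z_j|^2d\theta_j$ satisfies $d\lambda=\omega_0$. It is $SU_3$-invariant, and translations change it by exact forms. On $sL_j\cap\{P>0\}$ we have $\sum d\theta_i=0$, so $\lambda=\frac12s^2d\theta_j$ there. The classes in the topological condition are thus
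\[Y(L_j)=\tfrac12[d\theta_j]\in H^1(\Sigma).\]
Any two of them form a basis. The multiples of $Y(L_j)$ are exactly the classes which vanish on the meridian of the solid torus $L_j$.

Let $\cH$ be the space of real polynomials $q+\ell+c$ on $\C^3$, with $q$ a traceless Hermitian form, $\ell$ real-linear and $c$ constant. Its dimension is $8+6+1=15$. Let $\cH(W)$ be the subspace vanishing on a set $W$. The thirteen functions $1$, $z_j$, $\bar z_j$, $z_i\bar z_j$ $(i\ne j)$ restrict to non-zero multiples of distinct characters of the torus $\Sigma$. Hence
\begin{equation}\label{HC}
\cH(C)=\Bigl\{\sum c_j|z_j|^2:\sum c_j=0\Bigr\}.
\end{equation}

\begin{lem}\label{stab}
If $\sigma\in SU_3$ preserves $C$, then it permutes the $L_j$, and $\sigma^*$ permutes the $Y(L_j)$.
\end{lem}
\begin{proof}
The map $\sigma$ preserves the space \eqref{HC}, so it permutes the common eigenlines of these forms, which are the co-ordinate axes. Thus it permutes the functions $|z_j|$ and the forms $d\theta_j$, and multiplies $P$ by a constant of modulus one. The constant is $1$ because $P>0$ on $C$.
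\end{proof}

\subsection{Flux}\label{flux}

Let $Z$ be $X$ with a small open ball about $x$ removed, so that $H^1(Z)=H^1(X')$. By (V2), every $V\in\cV$ near $X$ contains a small normal graph over $Z$. For a loop $\gamma$ in $Z$, let $\langle F(V),\gamma\rangle$ be the integral of $\omega$ over a thin cylinder running from $\gamma$ to a nearby loop in $V$. Since $\omega$ is closed and vanishes on $X$ and $V$, this defines a class
\[F(V)\in H^1(X'),\]
the \emph{flux} of $V$. The map $F$ is continuous by (V2), and enlarging $Z$ does not change it near $X$. By Stokes' theorem, $\langle F(V')-F(V),\gamma\rangle$ is the integral of $\omega$ over a thin cylinder near $\gamma$ running from $V$ to $V'$.

\section{Analysis of Necks}\label{necks}

We first compare two special Lagrangians, one of which is a graph over the other. We then define necks and follow the class of $\lambda$ along them.

\subsection{Two Closed Forms}

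\begin{lem}\label{stokes}
There is $\eta_0>0$, depending only on $M$, with the following property. Let $N\subset M$ be a special Lagrangian submanifold, not necessarily compact. Let $v$ be a normal field on $N$ whose graph $\exp v$ is special Lagrangian, with $|v|+|\nabla v|\le\eta_0$, where $\nabla$ is the connection of $M$. Then there are a closed $1$-form $\alpha$ and a closed $2$-form $\beta$ on $N$ such that
\[|\alpha|+|\beta|\le k|v|,\qquad |v|^2\,\mathrm{vol}_N\le k\,\alpha\wedge\beta.\]
The period of $\alpha$ on a loop is the integral of $\omega$ over the cylinder which $v$ sweeps out from that loop.
\end{lem}
\begin{proof}
Put $\Phi(t,p)=\exp_p(tv(p))$ and
\[\alpha=\int_0^1\partial_t\lrcorner\,\Phi^*\omega\,dt,\qquad
\beta=-\int_0^1\partial_t\lrcorner\,\Phi^*\im\Omega\,dt.\]
The statement about periods is immediate. The closed forms $\omega$ and $\im\Omega$ vanish on $N$ and on the graph, so $d\alpha=d\beta=0$ by the homotopy formula.

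After parallel transport along the geodesics $\Phi(\cdot,p)$, we have $\partial_t\Phi=v$, and $d\Phi(t,\cdot)$ is within $k\eta_0$ of the inclusion $T_pN\to T_pM$. So $\alpha$ and $\beta$ are within $k\eta_0|v|$ of $(v\lrcorner\,\omega)|_N$ and $-(v\lrcorner\im\Omega)|_N$. Choose $g$-unitary co-ordinates $x_j+iy_j$ on $T_pM$ with $\Omega=\Omega_0$, $T_pN=\R^3$ and $v=|v|\partial_{y_1}$. The last two forms are then $-c|v|dx_1$ and $-|v|dx_2\wedge dx_3$, where $c\in[k^{-1},k]$ is the conformal factor. Their product is $c|v|^2\mathrm{vol}_N$, and the lemma follows for small $\eta_0$.
\end{proof}

\subsection{Necks}\label{neckdef}

Let $\bd(V,V')$ be the supremum of $\bigl|\|V\|(\phi)-\|V'\|(\phi)\bigr|$ over $1$-Lipschitz functions $\phi$ supported in $\overline B_5$. It is continuous under weak convergence, and it detects weak convergence of the weight measures in $B_5$.

Fix a small $\eta>0$. The finitely many smallness conditions imposed on it below depend only on $C$, $M$ and the chart. By (V1), (V2) and an argument by contradiction, there are $\epsilon,\delta\in(0,1)$ with the following property.
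\begin{itemize}
\item[$(*)$] Let $V\in\cV$ and $|y|,r\le\delta$, or let $V$ be a special Lagrangian varifold in flat $\C^3$ with $y,r$ arbitrary. Suppose that $\bd(V_{y,r},uC)\le\epsilon$ for some $u\in SU_3$. Then $V_{y,r}$ has mass at most $k$ in $B_4$, and in the annulus $\frac14<|z|<4$ it is a multiplicity-one normal graph over $uC$ of $C^2$-norm at most $\eta$.
\end{itemize}
We decrease $\delta$ so that $\bd(X_{0,r},C)<\epsilon$ for all $r\le\delta$.

We say that $V$ has a \emph{neck} about $y$ over an interval $I$ if the hypothesis of $(*)$ holds for every $r\in I$, with $u$ allowed to depend on $r$. The function $|z-y|$ then has no critical point on $V\cap\{|z-y|\in I\}$, so this set is diffeomorphic to $I\times\Sigma$. For $r,u$ as in $(*)$, let $f_{r,u}:\Sigma\to V$ send $p$ to the point of the graph over $y+rup$. Since $V$ is Lagrangian we can define
\[\kappa(r,u)=[f_{r,u}^*\lambda]\in H^1(\Sigma).\]

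\begin{lem}\label{kappa}
Along a neck, any two of the classes $\kappa(r,u)$ are related by a linear automorphism of $H^1(\Sigma)$ which permutes the $Y(L_j)$. If $\inf I=0$, they all vanish.
\end{lem}
\begin{proof}
It is enough to compare $(r,u)$ and $(r',u')$ with $r/2\le r'\le r$. By $(*)$ the links $u\Sigma$ and $u'\Sigma$ are within $k\eta$ of each other. As $SU_3$ is compact and $\eta$ is small, $u'$ is close to $u\sigma$ for some $\sigma\in SU_3$ preserving $C$. Then $f_{r',u'}$ is homotopic to $f_{r,u}\circ\sigma$ inside the graph at scale $r$. So $\kappa(r',u')=\sigma^*\kappa(r,u)$, and Lemma \ref{stab} applies.

Replacing $\lambda$ by its translate centred at $y$ shows that $|\kappa(r,u)|\le kr^2$. Only finitely many automorphisms occur, so the second assertion follows.
\end{proof}

In particular $\lambda$ is exact on the neck of $X$. Stokes' theorem therefore gives, for $V$ near $X$ and $y$ near $0$,
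\begin{equation}\label{top}
\kappa(\delta,1)=F(V)|_\Sigma .
\end{equation}

\section{Classification of the Local Models}\label{class}

We prove a version of Theorem \ref{uniq} in which no asymptotic cone is prescribed.

\begin{thm}\label{liouville}
A special Lagrangian varifold $W$ in $\C^3$ which has a neck about $0$ over some interval $[R_0,\infty)$ is a model.
\end{thm}

Theorem \ref{uniq} follows at once. Indeed, if $uL(a)+b$ is asymptotic to $C$, then $uC=C$, and Lemma \ref{stab} applies.

The proof takes three lemmas. We find two polynomials vanishing on $W$, put them in a normal form, and solve the resulting equations. We begin with two remarks.

First, the Hessian of $f\in\cH$ is traceless and $J_0$-invariant. Its traces over a Lagrangian plane $T$ and over $T^\perp=J_0T$ are therefore equal, and both are zero. So $f$ is harmonic on the regular part of any special Lagrangian varifold in $\C^3$, and (V3) applies to $\phi=f^2$.

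Second, the metric of $\Sigma$ is $\frac13\sum d\theta_j^2$, and the character $e^{i(m\theta_1+n\theta_2)}$ has Laplace eigenvalue $2(m^2-mn+n^2)$. The spectrum begins with $0,2,6,8$, with multiplicities $1,6,6,6$. Write the eigenvalues of a link as $\nu_i(\nu_i+1)$ with $0=\nu_1\le\nu_2\le\cdots$. For $\Sigma$ we get
\[\nu_1+\dots+\nu_{14}=0+6\cdot1+6\cdot2+\tfrac12(\sqrt{33}-1)>20.\]
Now let $W$ be as in Theorem \ref{liouville}. By $(*)$ we have $\|W\|(B_R)=O(R^3)$. So each sequence $R_n\to\infty$ has a subsequence along which $R_n^{-1}W$ tends to a cone $C'$. By $(*)$ again, $C'$ has multiplicity one and its link is $C^1$-close to a rotation of $\Sigma$. Linear independence is an open condition and eigenvalues depend continuously on the metric. So for small $\eta$, \eqref{HC} and the sum above give
\begin{equation}\label{open}
C'\text{ lies in no hyperplane},\qquad\dim\cH(C')\le2,\qquad\sum_{i=1}^{14}\nu_i(C')>20.
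\end{equation}
The top-degree part of any element of $\cH(W)$ vanishes on $C'$. Hence $\cH(W)$ contains no non-zero affine function.

\begin{lem}\label{count}
We have $\dim\cH(W)\ge2$.
\end{lem}
\begin{proof}
Otherwise there is a $14$-dimensional subspace $E\subset\cH$ which contains the affine functions and meets $\cH(W)$ only in $0$. For large $R$ the quadratic form
\[Q_R(f)=R^{-3}\int_{B_R}f^2\,d\|W\|\]
is positive definite on $E$. Let $D(R)$ be its determinant in a fixed basis consisting of one constant, six linear functions and seven polynomials of degree two. Hadamard's inequality gives $D(R)=O(R^{2(6+14)})=O(R^{40})$. It follows that there are $R_n\to\infty$ with
\[\liminf_{n\to\infty}D(R_n/2)/D(R_n)\ge2^{-40},\]
since otherwise $D$ would grow faster than this along a dyadic sequence.

We may suppose that $R_n^{-1}W\to C'$. Take a $Q_{R_n}$-orthonormal basis $(f_{n,i})$ of $E$. By (V3), for each $s<1$ the functions $f_{n,i}(R_nz)$ are bounded on $R_n^{-1}W\cap B_s$, uniformly in $n$. By (V2) and interior elliptic estimates, a subsequence converges smoothly away from $0$ to harmonic functions $w_1,\dots,w_{14}$ on $C'\cap B_1$, which are bounded near $0$.

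For $c\in\R^{14}$ put $w_c=\sum c_iw_i$, and define $Q'_R$ like $Q_R$ with $C'$ in place of $W$. Fatou's lemma gives $Q_1'(w_c)\le|c|^2$. On $B_{1/2}$ the integrals converge, because the functions are uniformly bounded and small balls about $0$ have small mass. So the quadratic form $c\mapsto Q'_{1/2}(w_c)$ has determinant at least $2^{-40}$.

On the other hand, separation of variables gives $w_c=\sum_l b_l|z|^{\nu_l}\varphi_l$, where the $\varphi_l$ are orthonormal eigenfunctions on the link of $C'$. The powers $|z|^{-1-\nu_l}$ are absent because $w_c$ is bounded near $0$. The terms are orthogonal for both $Q'_{1/2}$ and $Q'_1$, and on the $l$-th term the ratio of these forms is $4^{-\nu_l}$. So
\[Q'_{1/2}(w_c)\le4^{-\nu_i}|c|^2\quad\text{whenever }b_1=\dots=b_{i-1}=0.\]
By the min-max principle, the $i$-th largest eigenvalue of $c\mapsto Q'_{1/2}(w_c)$ is at most $4^{-\nu_i}$. By \eqref{open} its determinant is less than $4^{-20}$, a contradiction.
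\end{proof}

\begin{lem}\label{normal}
After a motion in $SU_3\ltimes\C^3$, we have $W\subset\Lambda_a$ for some $a$.
\end{lem}
\begin{proof}
Under the Poisson bracket $\cH$ is a Lie algebra, and taking the quadratic part is a homomorphism onto a copy of $\mathfrak{su}_3$. If $f\in\cH(W)$, then almost everywhere $\nabla f$ is normal to $W$, so the Hamiltonian field $J_0\nabla f$ is tangent to $W$. Hence $\cH(W)$ is a subalgebra.

Taking the quadratic part maps $\cH(W)$ injectively into $\cH(C')$. By \eqref{open} and Lemma \ref{count}, the image is a $2$-dimensional subalgebra of $\mathfrak{su}_3$. It is abelian, because $[A,B]$ is orthogonal to $A$ and $B$ for an invariant inner product. After a rotation it therefore consists of the diagonal forms \eqref{HC}.

Choose $f\in\cH(W)$ with quadratic part $q=|z_1|^2+|z_2|^2-2|z_3|^2$. As $q$ is non-degenerate, a translation removes the linear part of $f$. For any $f'=q'+\ell'+c'\in\cH(W)$, the bracket $\{f,f'\}=\{q,\ell'\}$ is a linear function in $\cH(W)$, so it is zero. Non-degeneracy of $q$ now gives $\ell'=0$. Thus every $|z_i|^2-|z_j|^2$ is constant on $W$.
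\end{proof}

The next lemma completes the proof of Theorem \ref{liouville}.

\begin{lem}\label{fibre}
Let $W\subset\Lambda_a$ be any special Lagrangian varifold in $\C^3$ such that, for all large $R$, the part $W\setminus\overline B_R$ is non-empty, regular and connected. Then at most one $a_j$ is non-zero, and $W$ is $L(a)$ or $-L(a)$ with multiplicity one.
\end{lem}
\begin{proof}
The functions $|z_1|^2-|z_3|^2$ and $|z_2|^2-|z_3|^2$ are constant on $W$. So their Hamiltonian fields, which are multiples of $\zeta_1=(iz_1,0,-iz_3)$ and $\zeta_2=(0,iz_2,-iz_3)$, are tangent to $W$ almost everywhere. Since
\[\Omega_0(\zeta_1,\zeta_2,\cdot)=-dP\]
and $\im\Omega_0$ vanishes on $W$, the tangential gradient of $\im P$ is zero. Thus $\im P$ equals a constant $c$ on the end of $W$. The function $\phi=(\im P-c)^2$ has compact support on $W$ and zero tangential gradient. Stationarity, applied to the vector field $\phi(z)z$, gives $3\int\phi\,d\|W\|=0$. Therefore
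\[W\subset S:=\Lambda_a\cap\{\im P=c\}.\]

On $\Lambda_a$ we have $|z_j|^2=a_j+s$ with $s\ge0$, and $|P|^2=\prod(a_j+s)$ increases strictly from $0$ to $\infty$ with $s$. So $P:\Lambda_a\to\C$ is proper and onto, and each fibre is one orbit of the diagonal torus of $SU_3$. In particular connected sets have connected preimages.

Where at most one co-ordinate vanishes, $dP\ne0$. At such a point $J_0\zeta_1$ and $J_0\zeta_2$ are independent and are annihilated by $dP$. The three equations of $S$ then have independent differentials, and $S$ is a smooth $3$-manifold there. Two co-ordinates can vanish on $S$ only if $c=0$ and two of the $a_j$ are zero.

Outside that case $S$ is a connected manifold, so $W$ is a multiple of $S$ by (V4). This is impossible, because for large $R$ the sign of $\re P$ disconnects $S\setminus\overline B_R$. So $c=0$ and two of the $a_j$ vanish. Now $S\cap\{P=0\}$ is a circle or a point and carries no mass. The rest of $S$ consists of the two connected unbounded manifolds $S\cap\{P>0\}$ and $S\cap\{P<0\}$. By (V4) the multiplicity of $W$ is constant on each. By hypothesis it is $1$ on one of them and $0$ on the other.
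\end{proof}

\section{Combining \S\S\ref{necks}--\ref{class}: the Blow-up}\label{blow}

The following theorem contains all that we need to know about varifolds near $X$.

\begin{thm}\label{key}
There is a neighbourhood of $X$ in $\cV$ on which $F$ is injective, and in which every $V$ satisfies one of the following:
\begin{itemize}
\item[\rm(I)] $F(V)|_\Sigma=0$;
\item[\rm(II)] $V$ is regular everywhere, and $F(V)|_\Sigma$ is a positive multiple of some $Y(L_j)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $V_n\to X$ and $V_n'\to X$ in $\cV$, with $F(V_n)=F(V_n')$; the two sequences are allowed to coincide. It suffices to show that, along a subsequence, $V_n=V_n'$ and $V_n$ satisfies (I) or (II). We take $n$ large throughout.

\subsubsection*{First Step: centre and scale}
Let $y_n\in V_n$ be a point where the norm $|A|$ of the second fundamental form is largest, with the convention that $|A|=\infty$ at points which are not regular. Since $C$ is not flat, $|A|$ is unbounded on $X'$. By (V2), $|A|(y_n)\to\infty$, while $|A|$ stays bounded on the part of $V_n$ outside any fixed ball about $x$. Hence $y_n\to x=0$.

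Consider the continuous function
\[e_n(r)=\min_{u\in SU_3}\max\bigl\{\bd((V_n)_{y_n,r},uC),\ \bd((V'_n)_{y_n,r},uC)\bigr\}.\]
On any fixed interval $[\rho,\delta]$ with $\rho>0$ we have $e_n<\epsilon$ for large $n$, by the choice of $\delta$. So
\[\rho_n=\inf\{\rho\in(0,\delta]:e_n<\epsilon\text{ on }[\rho,\delta]\}\]
tends to $0$, and $e_n(\rho_n)=\epsilon$ if $\rho_n>0$. Both varifolds have necks about $y_n$ over $(\rho_n,\delta]$.

\subsubsection*{Second Step: the integral estimate}
At each scale $r\in(\rho_n,\delta]$ the two varifolds are small graphs over a common cone. Outside $B_{\delta/2}$ they both converge smoothly to $X$. So on $N_n=V_n\setminus\{|z-y_n|\le\rho_n\}$ there is a normal field $v_n$ whose graph lies in $V_n'$ and contains $V'_n\setminus\{|z-y_n|\le2\rho_n\}$. The fields obtained at different scales agree, by uniqueness of small normal graphs. We have $|v_n|+|\nabla v_n|\le k\eta$ everywhere, and $|v_n|\le k|z-y_n|$ on the neck.

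As $\eta$ is small, Lemma \ref{stokes} gives forms $\alpha_n,\beta_n$ on $N_n$. This manifold deformation retracts onto $V_n\setminus B_\delta(y_n)$. There the periods of $\alpha_n$ are those of $F(V_n')-F(V_n)=0$, by \S\ref{flux}. So $\alpha_n=dh_n$ on $N_n$.

For $r\in(\rho_n,\delta]$, the torus $T=V_n\cap\partial B_r(y_n)$ has intrinsic diameter at most $kr$ and area at most $kr^2$, and $|\alpha_n|+|\beta_n|\le kr$ on it. After adding a constant to $h_n$ we have $|h_n|\le kr^2$ on $T$. Stokes' theorem gives
\begin{equation}\label{L2}
\int_{V_n\setminus B_r(y_n)}|v_n|^2\le k\int_{V_n\setminus B_r(y_n)}dh_n\wedge\beta_n
=k\Bigl|\int_Th_n\beta_n\Bigr|\le kr^5.
\end{equation}

If $\rho_n=0$, we let $r\to0$ and obtain $v_n=0$, so $V_n=V_n'$. In this case (I) holds by Lemma \ref{kappa} and \eqref{top}. We may therefore suppose that $\rho_n>0$ for all $n$.

\subsubsection*{Third Step: the limit}
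Put $W_n=(V_n)_{y_n,\rho_n}$ and $W'_n=(V'_n)_{y_n,\rho_n}$. By $(*)$ and (V1), along a subsequence they converge to special Lagrangian varifolds $W,W'$ in $\C^3$, which have necks about $0$ over $[1,\infty)$. By Theorem \ref{liouville} both are models. Rescaling \eqref{L2} with $r=2\rho_n$ and passing to the limit, we get
\begin{equation}\label{finite}
\int\dist(z,W')^2\,d\|W\|(z)<\infty.
\end{equation}

We claim that $W=W'$. To see this we may move both so that $W'=L(a)$. Any $f\in\cH(W')$ is bounded by a constant times $(1+|z|)\dist(z,W')$. So $\int_{B_R}f^2d\|W\|=O(R^2)$ by \eqref{finite}. Letting $R\to\infty$ in (V3) shows that $f=0$ on $W$. Thus $W\subset\Lambda_a$, and $W=\pm L(a)$ by Lemma \ref{fibre}. The minus sign contradicts \eqref{finite}, since $\Sigma$ and $-\Sigma$ are disjoint. This proves the claim.

Next we show that $W$ is not a cone $uC+b$. If it were, the largest value of $|A|$ on $W_n$ would tend to infinity, as in the first step. That value is attained at $0$, so (V2) would force $b=0$. Then $W_n$ and $W_n'$ would both tend to $uC$, contrary to $e_n(\rho_n)=\epsilon$. Hence
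\[W=W'=u(sL_j)+b\quad\text{for some }u\in SU_3,\ s>0,\ j\in\{1,2,3\},\ b\in\C^3.\]

\subsubsection*{Fourth Step: conclusion}
By (V2), $W_n$ and $W_n'$ converge to $W$ smoothly on compact sets. So $V_n$ is regular everywhere, and $v_n$ extends to a small normal field on all of $V_n$ whose graph is $V_n'$. The forms $\alpha_n,\beta_n$ extend with it.

Fix $R>1$ so large that $W\cap\overline B_R$ is a solid torus and $\bd(R^{-1}W,uC)<\epsilon$. Then $V_n\cap\overline B_{R\rho_n}(y_n)$ is a solid torus too. Any loop in $V_n$ can be pushed off its core circle, and then into $N_n$. So $\alpha_n$ is exact on the closed manifold $V_n$, and
\[\int_{V_n}|v_n|^2\le k\int_{V_n}\alpha_n\wedge\beta_n=0.\]
Thus $V_n=V_n'$.

Finally consider the class $\kappa(R\rho_n,u)$ of $V_n$. It vanishes on the meridian, which bounds a disc in the part of $V_n$ inside the chart. So it is a multiple of $Y(L_j)$. By smooth convergence and \S\ref{models} we have $\rho_n^{-2}\kappa(R\rho_n,u)\to s^2Y(L_j)$, so the multiple is positive. Lemma \ref{kappa} and \eqref{top} now give (II), possibly with a different index $j$.
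\end{proof}

\section{Review of Joyce's Work}\label{joyce}

We state the two results of Joyce which provide special Lagrangians near $X$. Let $K$ be the kernel of the restriction map $H^1(X')\to H^1(\Sigma)$. Equivalently, $K$ is the image of $H^1_c(X')$ in $H^1(X')$. The cone $C$ is stable in the sense of \cite[\S3.2]{J2}, so the following applies.

\begin{thm}[{\cite[Corollary 6.11]{J2}}]\label{deform}
The moduli space $\cM_X\subset\cX$ of conically singular deformations of $X$ is a manifold of dimension $\dim K$.
\end{thm}

Here $\cM_X$ carries a weighted $C^1$-topology \cite[Definition 5.6]{J2}. We use only that its inclusion into $\cV$ is continuous.

\begin{thm}[{\cite[\S6]{J4}, \cite[Theorems 7.3 and 10.4]{J5}}]\label{glue}
Let $Y\in\cX$ have regular part $Y'$, let $L\in\{L_1,L_2,L_3\}$, and let $\xi\in H^1(Y')$ restrict to $Y(L)$. For small $t>0$ there is a compact non-singular special Lagrangian $G(t,Y)$, which tends to $Y$ as $t\to0$. It is a small Hamiltonian deformation of a Lagrangian which equals $tL$ in a Darboux chart near the singular point, and which away from that point is the graph over $Y'$ of a closed $1$-form of class $t^2\xi$.
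\end{thm}

Signs are fixed so that the flux of the graph of a closed $1$-form is the class of the form. If $Y$ is disconnected, the gluing takes place on its singular component.

The map $G$ of \S\ref{intro} is obtained by identifying $H^1(Y')$ with $H^1(X')$ for $Y$ near $X$, and fixing one class $\xi$ with $\xi|_\Sigma=Y(L)$. Hamiltonian deformations have zero flux, so by construction
\begin{equation}\label{FG}
F(G(t,Y))=F(Y)+t^2\xi.
\end{equation}

We also recall why at most one $L_j$ satisfies the topological condition. If two classes on $\Sigma=\partial Z$ extend over $Z$, their product integrates to zero by Stokes' theorem. But $Y(L_i)\cup Y(L_j)\ne0$ for $i\ne j$.

\section{Proof of Theorems \ref{main2} and \ref{main3}}\label{proofs}

Choose an open neighbourhood $\cU_0$ of $X$ whose closure is compact and lies in the neighbourhood given by Theorem \ref{key}. On this closure $F$ is continuous and injective, so it is a homeomorphism onto its image.

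Elements of $\cX$ are singular, so $F(\cX\cap\cU_0)\subset K$ by Theorem \ref{key}. By Theorem \ref{deform} and invariance of domain, $K_0=F(\cM_X\cap\cU_0)$ is an open neighbourhood of $0$ in $K$. We draw two conclusions.
\begin{itemize}
\item[(a)] If $V\in\cU_0$ and $F(V)\in K_0$, then $V\in\cX$.
\item[(b)] $F$ maps every neighbourhood $\cY\subset\cU_0$ of $X$ in $\cX$ homeomorphically onto a neighbourhood of $0$ in $K$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main2}]
If no $L_j$ satisfies the topological condition, alternative (II) of Theorem \ref{key} cannot occur. So $F(\cU_0)\subset K$, and $\cU_0\cap F^{-1}(K_0)$ is a neighbourhood of $X$ in $\cV$. By (a) it lies in $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Only one $L_j$ satisfies the topological condition. So Theorem \ref{key} shows that $F(\cU_0)$ lies in the half-space
\[H_+=K+[0,\infty)\xi.\]
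Take $\tau$ and $\cY$ so small that the image of $G$ lies in $\cU_0$. By \eqref{FG} and (b), $F\circ G$ is a homeomorphism of $[0,\tau)\times\cY$ onto $O=F(\cY)+[0,\tau^2)\xi$, which is a neighbourhood of $0$ in $H_+$.

Then $\cU=\cU_0\cap F^{-1}(O)$ is a neighbourhood of $X$ in $\cV$. It contains the image of $G$, so $F$ maps it homeomorphically onto $O$. Hence $G=(F|_\cU)^{-1}\circ(F\circ G)$ is a homeomorphism onto $\cU$. Since $G(t,Y)$ is non-singular for $t>0$, we have $\cU\cap\cX=\cY$.
\end{proof}

\begin{rem}
Theorem \ref{glue} treats one $Y$ at a time, whereas Theorem \ref{main3}, here as in \cite{I}, concerns a continuous map on a product $[0,\tau)\times\cY$. That uniformity can also be recovered from Theorem \ref{key}.

Let $B$ be an open ball about $0$ in $H^1(X')=K\oplus\R\xi$ which misses $F(\overline{\cU}_0\setminus\cU_0)$, and put $B_+=B\cap(H_+\setminus K)$. The set $F(\cU_0)\cap B_+$ is closed in $B_+$ by compactness, and non-empty by Theorem \ref{glue} applied to $X$. If $\cU_0$ is small, the fourth step of \S\ref{blow} shows that each $V\in\cU_0$ with $F(V)\in B_+$ is $Z$ with a solid torus attached, and that $F(V)$ vanishes on the meridian. Every class in $H^1(X')=K\oplus\R F(V)$ then vanishes on the meridian, so $b^1(V)=b^1(X')$. By McLean's theorem \cite{M}, the deformations of $V$ form a manifold of this dimension. Invariance of domain shows that $F(\cU_0)\cap B_+$ is also open, so it equals $B_+$.

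Thus $F^{-1}(F(Y)+t^2\xi)$ is defined and continuous on a product $[0,\tau)\times\cY$. By \eqref{FG} it agrees with Joyce's family for each $Y$ and all small $t$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{A} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.
\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. 131 (1998), 257--298.
\bibitem{HL} R. Harvey and H.~B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.
\bibitem{Ha} M. Haskins, \emph{The geometric complexity of special Lagrangian $T^2$-cones}, Invent. Math. 157 (2004), 11--70.
\bibitem{I} Y. Imagi, \emph{Surjectivity of a gluing construction in special Lagrangian geometry}, arXiv:1112.4309.
\bibitem{I2} Y. Imagi, \emph{A uniqueness theorem for gluing calibrated submanifolds}, Comm. Anal. Geom. 23 (2015).
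\bibitem{J1} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. I. Regularity}, Ann. Global Anal. Geom. 25 (2004), 201--251.
\bibitem{J2} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. II. Moduli spaces}, Ann. Global Anal. Geom. 25 (2004), 301--352.
\bibitem{J4} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. IV. Desingularization, obstructions and families}, Ann. Global Anal. Geom. 26 (2004), 117--174.
\bibitem{J5} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. V. Survey and applications}, J. Differential Geom. 63 (2003), 279--347.
\bibitem{Li} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997), 35--44.
\bibitem{LW} P. Li and J. Wang, \emph{Counting dimensions of $L$-harmonic functions}, Ann. of Math. 152 (2000), 645--658.
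\bibitem{LS} Y. Li and G. Sz\'ekelyhidi, \emph{Singularity formations in Lagrangian mean curvature flow}, preprint, 2024.
\bibitem{M} R.~C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998), 705--747.
\bibitem{S} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.
\bibitem{TY} R.~P. Thomas and S.-T. Yau, \emph{Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. 10 (2002), 1075--1113.
\bibitem{Ye} G. Ye, \emph{Regularity of exact special Lagrangians near stable cylindrical cones}, arXiv:2612.10329.
\end{thebibliography}

\end{document}
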